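\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\out}{\operatorname{Out}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\X}{\mathbf X}
\newcommand{\Y}{\mathbf Y}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\begin{document}

\title[Right-angled Artin groups with finite Out]{A short proof of the quasi-isometric classification of right-angled Artin groups with finite Out}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang proved that a right-angled Artin group is quasi-isometric to a right-angled Artin group $G$ with $\out(G)$ finite exactly when it embeds in $G$ with finite index. He also showed that this can be decided from the defining graphs, and that the two groups are isomorphic if both have finite outer automorphism group. We give a short proof of these results. It uses no structure theorem for quasiflats and no earlier result on quasi-isometric rigidity. The main topological tools are Brouwer's fixed point theorem and invariance of domain.
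\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Background and Statement of Results}
The right-angled Artin group (RAAG) $G(\Gamma)$ of a finite simplicial graph $\Gamma$ has one generator for each vertex and one commutation relation for each edge. How much of $\Gamma$ is visible in the large scale geometry of $G(\Gamma)$ depends strongly on the graph. Two early results mark the extremes.
\begin{enumerate}
\item Behrstock and Neumann \cite{BN} showed that all trees of diameter at least $3$ give quasi-isometric groups.
\item Bestvina, Kleiner and Sageev \cite{BKS} showed that non-isomorphic atomic graphs never do. The simplest atomic graph is the pentagon.
\end{enumerate}
Huang extended the second result to all dimensions.

\begin{thm}[{\cite[Theorem 1.1]{H}}]\label{thm:iso}
Two quasi-isometric RAAGs whose outer automorphism groups are both finite have isomorphic defining graphs. In particular they are isomorphic.
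\end{thm}

He also treated the case where nothing is assumed about the second group. The \emph{extension graph} $\Gamma^e$ of Kim and Koberda \cite{KK} has as vertices the conjugates of the generators of $G(\Gamma)$, two of them being adjacent if they are distinct and commute. A set $K\subset G(\Gamma)$ is \emph{convex} if it contains the vertices of all geodesics of the Cayley graph between its points. We write $\Gamma_K$ for the full subgraph of $\Gamma^e$ on $\{xvx^{-1}: x\in K,\ v\in\Gamma\}$.

\begin{thm}[{\cite[Theorem 1.2 and Section 6]{H}}]\label{thm:main}
Let $\Gamma$ and $\Gamma'$ be finite simplicial graphs with $\out(G(\Gamma))$ finite. The following conditions are equivalent.
\begin{enumerate}
\item $G(\Gamma)$ and $G(\Gamma')$ are quasi-isometric.
\item $G(\Gamma')$ embeds in $G(\Gamma)$ with finite index.
\item $\Gamma^e\cong(\Gamma')^e$.
\item $\Gamma'\cong\Gamma_K$ for a nonempty finite convex set $K\subset G(\Gamma)$.
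\end{enumerate}
\end{thm}

\begin{cor}[{\cite[Section 6.3]{H}}]\label{cor:alg}
There is an algorithm which, given such graphs $\Gamma$ and $\Gamma'$, decides whether these conditions hold.
\end{cor}

The purpose of this paper is to give a short and self-contained proof of these three statements.

The proof in \cite{H} starts from the structure theory of top dimensional quasiflats in CAT(0) cube complexes \cite{Hq}. It descends from top dimensional flats to standard geodesics, that is, cosets $x\langle v\rangle$ with $v\in\Gamma$, through a theory of stable subgraphs. That theory uses the quasi-isometry invariance of product decompositions \cite{KKL} and of free product decompositions \cite{PW}.

More general quasiflat theorems have appeared since \cite{BHS,Bq,HKS}, but they do not single out the standard flats. Recently Bader, Bensaid and Petyt \cite{BBP1,BBP2} showed that even quasi-isometric embeddings between RAAGs of equal dimension preserve standard geodesics, provided that the source branches enough and the graph of the target omits a certain subgraph. Theorem \ref{thm:main} allows no restriction on the target.

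We replace the quasiflat theorem, the two decomposition theorems and the stable subgraphs by a direct proof of the following statement. Here $\lk(v)$ is the set of neighbours of $v$, and $\St(v)=\lk(v)\cup\{v\}$.

\begin{thm}\label{thm:cone}
Suppose that $\Gamma$ has at least two vertices and that $\lk(v)\subset\St(w)$ only when $v=w$. Then every bi-Lipschitz homeomorphism from an asymptotic cone of $G(\Gamma)$ to an asymptotic cone of any RAAG maps each limit of standard geodesics onto a limit of standard geodesics.
\end{thm}

The paper \cite{H} has further results which we neither use nor reprove, such as the description of stable cliques in arbitrary graphs and the parametrization of the individual finite index RAAG subgroups.

\subsection{Comments on the Proof}

\subsubsection{Theorem \ref{thm:cone}}
In an asymptotic cone, a maximal standard flat cannot be pushed off any of its points. On the other hand, a ball in its image can be pushed into a finite cube complex. So the image is locally a subcomplex, whatever its dimension $k$. Counting the directions along which it branches, we find that it has only $2k$ edges at each vertex. It follows that the image of a standard geodesic is a geodesic.

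We then apply this to the maps $\phi^{-1}h_t\phi$, where $\phi$ is the given homeomorphism and $h_t$ is a small translation along a standard geodesic of the target. The result is Lemma \ref{lem:slide}. It proves Theorem \ref{thm:cone}, and it also shows that the induced map of extension graphs is onto.

The first two steps adapt known ideas. Lemma \ref{lem:brouwer} is a form of the Morse property of \cite{HKS}. Lemma \ref{lem:cubulate} is modelled on the study of top dimensional topological flats by Kleiner and Leeb \cite{KL} and, in median spaces, by Bowditch \cite{Bl}. The finite complexes that we use are close to those of \cite{Bm}. Recognizing coordinate directions by branching is a theme of \cite{KL,Bl,Hq,BBP1}, and the return from the cone to the group is in the spirit of \cite{KaL}. We have not found Lemma \ref{lem:slide} or these uses of it elsewhere.

\subsubsection{Theorems \ref{thm:iso} and \ref{thm:main}}
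Here we keep the outline of \cite{BKS,H} and shorten the steps. Two ideas are Huang's: proving surjectivity by showing that the image would otherwise miss a halfspace \cite[Section 5.1]{H}, and recovering a map of groups from an isomorphism of extension graphs by Helly's property \cite[Section 4.2]{H}. In our treatment both rest on the elementary Lemma \ref{lem:graph}.

The recovered map has a finite fibre $K$ over the identity. We choose the isomorphism so that the sum of the distances in $K$ is least. The permutations of levels from \cite[Section 11]{BKS} and \cite[Section 4.3]{H} then show that $K$ is convex. This replaces the coherent orderings and labellings, and the changes of generating set, in \cite[Sections 5.2 and 6.2]{H}. The subgroup attached to $K$ is Huang's special subgroup, which comes from the canonical completion of Haglund and Wise \cite{HW}; see also \cite{Hag}. We identify it by writing down one transitive action, in place of a ping-pong argument.

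\subsection{Organization of the Paper}
Section \ref{sec:prelim} fixes notation and lists the standard facts that we use. Theorem \ref{thm:cone} is proved in Section \ref{sec:cone}, Theorem \ref{thm:iso} in Section \ref{sec:iso}, and Theorem \ref{thm:main} and Corollary \ref{cor:alg} in Section \ref{sec:special}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and Conventions}
We write $G=G(\Gamma)$ and $G'=G(\Gamma')$, and give these groups their standard word metrics. A set of vertices of a graph is identified with the full subgraph that it spans. For $T\subset\Gamma$ put
\[
T^*=\bigcap_{t\in T}\St(t)=\{w\in\Gamma: T\subset\St(w)\},
\]
so that $\emptyset^*=\Gamma$. If $\out(G)$ is finite, then $\Gamma$ has the following two properties.
\begin{itemize}
\item[(T)] $\lk(v)^*=\{v\}$ for every vertex $v$.
\item[(S)] $\Gamma\setminus\St(v)$ has at most one component for every vertex $v$.
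\end{itemize}
Indeed, a failure of (T) gives a transvection, and a failure of (S) a partial conjugation, of infinite order in $\out(G)$ \cite{Se,La}.

If $\Gamma$ has at most one vertex, then each condition in Theorem \ref{thm:main} says that $\Gamma'\cong\Gamma$, because a RAAG on two or more generators has superlinear growth. \emph{From now on $\Gamma$ has at least two vertices.} Then (T) implies that $\St(w)\ne\Gamma$ for all $w$.

\begin{lem}\label{lem:graph}
Assume {\rm(T)} and {\rm(S)}. If $T^*\neq\emptyset$ and $T$ is not the link of a vertex, then $\Gamma\setminus T$ is nonempty and connected.
\end{lem}

\begin{proof}
Choose $w$ with $T\subset\St(w)$. The graph $\Gamma\setminus\St(w)$ is nonempty and connected, and by (T) each vertex of $\lk(w)$ has a neighbour in it. If $w\notin T$, then $T\subsetneq\lk(w)$, so $w$ has a neighbour in $\lk(w)\setminus T$.
\end{proof}

\subsection{CAT(0) cube complexes}
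We always use the $\ell^1$ path metric. The following facts about a CAT(0) cube complex are standard; see \cite{Sa,Ch,Ro,Hag,CS}.
\begin{itemize}
\item[(C1)] Links of vertices are flag. An edge path is a geodesic if and only if it crosses no hyperplane twice. This holds if it does not backtrack and no two consecutive edges span a square.
\item[(C2)] The convex sets of vertices are the intersections of halfspaces, and the nonempty ones span contractible subcomplexes. Two disjoint nonempty convex sets are separated by a hyperplane. The distance from a vertex to a convex set is the number of hyperplanes between them. Finitely many pairwise intersecting convex sets have a common point (Helly's property).
\item[(C3)] The vertex set is a median algebra, and the size of the subalgebra generated by $m$ points is bounded in terms of $m$. Every finite median algebra is the vertex set of a CAT(0) cube complex, whose hyperplanes correspond to the partitions of the algebra into two nonempty convex sets.
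\item[(C4)] Collapsing the edges dual to some of the hyperplanes gives another CAT(0) cube complex.
\end{itemize}
Let $C,C'$ be convex sets that meet, let $x,y\in C$, and let $z$ be any vertex. Counting hyperplanes, and using Helly's property for the second inequality, we get
\begin{equation}\label{eq:convex}
\begin{aligned}
d(x,z)+d(z,y)&\ge d(x,y)+2d(z,C),\\
d(z,C\cap C')&\le d(z,C)+d(z,C').
\end{aligned}
\end{equation}

A \emph{box complex} is a finite CAT(0) cube complex in which each hyperplane is given a positive width. Its cubes become rectangular boxes, but we still call them cubes. Each hyperplane of width $w$ gives a coordinate with values in $[0,w]$, and the metric is the $\ell^1$ distance in these coordinates. To \emph{subdivide} a box complex is to cut it along finitely many level sets of the coordinates. In this way we can make the cubes small and turn finitely many given points into vertices.

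\subsection{Right-angled Artin groups}
In this subsection and the next, (T) and (S) are not assumed. The Cayley graph of $G$ is the $1$-skeleton of a CAT(0) cube complex $X(\Gamma)$, whose squares are given by the commutation relations. Crossing hyperplanes are therefore labelled by adjacent vertices of $\Gamma$. For $S,T\subset\Gamma$, the cosets of $G(S)$ are convex and $G(S)\cap G(T)=G(S\cap T)$. The centralizer of a generator $v$ is $G(\St(v))=\langle v\rangle\times G(\lk(v))$. See \cite{Cha,Se}.

The \emph{class} of the oriented edge $(x,xv)$, and of the standard geodesic $x\langle v\rangle$, is the vertex $a=xvx^{-1}$ of $\Gamma^e$. We write $\St^e(a)$ for the set of vertices of $\Gamma^e$ that commute with $a$, and put
\[
\Gamma_x=x\Gamma x^{-1}\subset\Gamma^e,\qquad P_a=\{y\in G: a\in\Gamma_y\}=xG(\St(v)).
\]
Thus $\Gamma_x$ is a full subgraph isomorphic to $\Gamma$, and $P_a$ is the union of the standard geodesics of class $a$. The element $a$ translates each of these geodesics by one step.

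Opposite sides of a square have the same class. So the signed number of edges of class $a$ on a path from $1$ to $y$ does not depend on the path. We denote it by $\pi_a(y)$. Since left multiplication by $a$ preserves the oriented edges of class $a$, we have $\pi_a(ay)=\pi_a(y)+1$ for all $y$.

By the product structure of $P_a$, the edges on which $\pi_a$ passes from $i$ to $i+1$ are exactly the edges dual to one hyperplane. Hence the halfspaces of $X(\Gamma)$ are the sets $\{\pi_a\le i\}$ and $\{\pi_a>i\}$, and
\begin{equation}\label{eq:dist}
d(x,y)=\sum_{a\in\Gamma^e}|\pi_a(x)-\pi_a(y)|.
\end{equation}
By (C2), a set $K\subset G$ is convex if and only if each $\pi_a(K)$ is an interval of $\Z$ and
\begin{equation}\label{eq:box}
K=\{x\in G:\pi_a(x)\in\pi_a(K)\text{ for all }a\in\Gamma^e\}.
\end{equation}

\begin{lem}\label{lem:proj}
Let $a\in\Gamma^e$.
\begin{enumerate}
\item If $b\in\St^e(a)$, then $P_a\cap P_b\neq\emptyset$ and $\pi_a(P_b)=\Z$.
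\item If $U\subset\Gamma^e\setminus\St^e(a)$ is connected, for example a single vertex, then $\pi_a$ is constant on $\bigcup_{b\in U}P_b$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) After conjugating, $b\in\Gamma$, so $a=xvx^{-1}$ lies in $G(\St(b))=P_b$. Let $r:G\to G(\St(b))$ be the retraction that kills the other generators. Then $a=r(x)r(v)r(x)^{-1}$. So $r(v)=v$, and $r(x)\langle v\rangle$ is a standard geodesic of class $a$ in $P_b$.

(2) The class of each edge of $P_b$ commutes with $b$. So $\pi_a$ is constant on $P_b$ for $b\in U$. By (1), adjacent vertices of $U$ give the same constant.
\end{proof}

\subsection{Asymptotic cones}
We refer to \cite{DK} for ultralimits. Fix a non-principal ultrafilter on $\mathbb N$; statements about sequences are meant for almost all $n$. An \emph{asymptotic cone} $\X$ of $G$ is the ultralimit of the spaces $(G,d/\lambda_n)$ with some base points, where $\lambda_n\to\infty$. A sequence of left translations that moves the base points by $O(\lambda_n)$ induces an isometry of $\X$. A sequence of quasi-isometries with uniform constants induces a bi-Lipschitz homeomorphism between cones with corresponding base points.

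Given a sequence $(x_n)$ representing $p\in\X$, and $S\subset\Gamma$, let $\X_S$ be the limit of the cosets $x_nG(S)$. This closed set depends on the sequence, and not only on $p$. If $\sigma$ is a maximal clique, we call $\X_\sigma$ a \emph{maximal standard flat}.

We call $\ell=\X_{\{v\}}$ a \emph{standard geodesic} of $\X$, with classes $a_n=x_nvx_n^{-1}$. It comes with three objects:
\begin{itemize}
\item the set $P_\ell=\X_{\St(v)}$, which is the limit of the sets $P_{a_n}$;
\item the $1$-Lipschitz function $\pi_\ell=\lim(\pi_{a_n}-\pi_{a_n}(x_n))/\lambda_n$, which maps $\ell$ isometrically onto $\R$;
\item the \emph{translations along $\ell$}, which are the isometries $h_t=(a_n^{\lfloor t\lambda_n\rfloor})$, $t\in\R$.
\end{itemize}
The isometry $h_t$ moves each point of $P_\ell$ by $|t|$, and $\ell$ is an orbit of $\{h_t\}$.

\begin{lem}\label{lem:limits}
With this notation, the following hold.
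\begin{enumerate}
\item $\X_S$ contains every geodesic between two of its points. For a fixed sequence $(x_n)$ we have $\X_S\cap\X_T=\X_{S\cap T}$.
\item $\pi_\ell$ is locally constant outside $P_\ell$.
\item Let $m$ be a standard geodesic with classes $b_n$ that meets $\ell$. If $a_n=b_n$, then $m=\ell$; otherwise $m\cap\ell$ is one point. If $a_n$ and $b_n$ commute, then $m\subset P_\ell$; otherwise $m\cap P_\ell$ is one point.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is the limit of \eqref{eq:convex}. Part (2) holds because $\pi_{a_n}$ is constant on each ball that misses $P_{a_n}$. In (3), the translations along $m$ preserve $\ell$ if $a_n=b_n$, and preserve $P_\ell$ if $a_n$ and $b_n$ commute. In the opposite cases $\pi_m$, which is injective on $m$, is constant on $\ell$ or on $P_\ell$ respectively.
\end{proof}

\section{Standard geodesics in asymptotic cones}\label{sec:cone}

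In this section $\Gamma$ satisfies (T), $\X$ is an asymptotic cone of $G$, and $\Y$ is an asymptotic cone of an arbitrary RAAG $G'$. Everything proved for $\Y$ applies in particular to $\Y=\X$.

\subsection{Finite models}
A \emph{grid} in $G'$ is a box complex with integer widths, together with an isometric embedding of its integer points in $G'$. Unit squares of a grid go to squares of $X(\Gamma')$, so parallel unit edges have the same label and the same class.

\begin{definition}
Take a sequence of grids that have a bounded number of cubes and lie within $O(\lambda_n)$ of the base points of $\Y$. Their limit $M\subset\Y$ is called a \emph{model}.
\end{definition}

Almost all of these grids have the same underlying cube complex, and the rescaled widths converge. Collapse the hyperplanes whose limit width is zero. By (C4), this exhibits $M$ as a box complex isometrically embedded in $\Y$. Each of its cubes is a limit of cubes of the same dimension. A subdivision of a model is a model, since we can subdivide the grids.

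\begin{lem}\label{lem:model}
Models have the following properties.
\begin{enumerate}
\item Every finite subset of $\Y$ lies in the vertex set of a model.
\item Let $e\times R$ be a cube of a model, where $e$ is an edge, and let $q,q'\in R$. Some isometry of $\Y$ takes $(t,q)$ to $(t,q')$ for all $t\in e$.
\item Let $e$ be an edge of a model at a vertex $y$. There is a standard geodesic $m$ through $y$ such that $P_m$ contains every edge at $y$ that spans a square with $e$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $N\subset G'$ be finite. Let $\Delta$ be the cube complex given by (C3) whose vertex set is the median subalgebra generated by $N$. Say that a hyperplane of $X(\Gamma')$ \emph{lies over} a hyperplane $W$ of $\Delta$ if they induce the same partition of this set. The endpoints of an edge of $\Delta$ dual to $W$ are separated by exactly the hyperplanes over $W$.

Consider a square of $\Delta$ dual to $W$ and $W'$, with a corner $x$ and adjacent corners $xg$ and $xg'$. Every hyperplane over $W$ crosses every hyperplane over $W'$. So each letter of a geodesic word for $g$ is adjacent in $\Gamma'$ to each letter of a geodesic word for $g'$, and the two words span a rectangle in $X(\Gamma')$. Its corner $xgg'$ is the fourth corner of the square, since both points are separated from $x$ by the same hyperplanes. It follows that all edges dual to $W$, when coherently oriented, have the form $(x,xg_W)$ for a single element $g_W$.

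Give $W$ the width $d(1,g_W)$. Fix a geodesic word for $g_W$, and let $g_W(t)$ be its prefix of length $t$. On a cube with initial corner $x$, dual to $W_1,\dots,W_k$, use the map
\[
(t_1,\dots,t_k)\mapsto x\,g_{W_1}(t_1)\cdots g_{W_k}(t_k).
\]
These maps agree on common faces. They send edges of the unit subdivision of $\Delta$ to edges, and distinct hyperplanes to distinct hyperplanes. By (C1) we have a grid. Its number of cubes is bounded in terms of $|N|$. As halfspaces are closed under medians, each hyperplane of $\Delta$ separates two points of $N$, so the widths are at most the diameter of $N$. Now apply this construction to representatives of the given points of $\Y$.

(2) Parallel segments of integer points that cross a cube of a grid spell the same word. So they differ by a left translation. Pass to the limit.

(3) The edge $e$ comes from a hyperplane $W$ of the grids. Among the layers of parallel unit edges across $W$, take the outermost one on the side of $y$, and let $b_n$ be its class. The boundary of the carrier of $W$ on that side lies in $P_{b_n}$. Its limit contains $y$ and all edges at $y$ that span a square with $e$. Let $m$ be the standard geodesic through $y$ with classes $b_n$.
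\end{proof}

\subsection{Images of maximal standard flats}

\begin{lem}\label{lem:brouwer}
Let $F\subset\X$ be a maximal standard flat, and let $B$ be the closed ball in $F$ of radius $r$ about a point $p$. If $g:B\to\X$ is continuous and $d(g(z),z)<r$ for all $z\in B$, then $p\in g(B)$.
\end{lem}

\begin{proof}
Write $F=\X_\sigma$ using a sequence that represents $p$, and put $\ell_v=\X_{\{v\}}$. By \eqref{eq:dist}, the map $\pi=(\pi_{\ell_v})_{v\in\sigma}$ from $\X$ to $(\R^\sigma,\ell^1)$ is $1$-Lipschitz. It identifies $F$ with $\R^\sigma$ and $p$ with $0$. For small $q\in\R^\sigma$, the map $z\mapsto q+z-\pi g(z)$ takes $B$ to itself. By Brouwer's theorem it has a fixed point, so $q\in\pi g(B)$.

Choose $z_j\in g(B)$ such that $\pi(z_j)\to0$ and all coordinates of $\pi(z_j)$ are nonzero. By compactness we may assume that $z_j\to z\in g(B)$. Then $\pi(z)=0$, and no $\pi_{\ell_v}$ with $v\in\sigma$ is constant near $z$. By Lemma \ref{lem:limits}, $z$ lies in $\bigcap_{v\in\sigma}P_{\ell_v}=\X_{\sigma^*}$. Since $\sigma$ is a maximal clique, $\sigma^*=\sigma$. So $z\in F$, and hence $z=p$.
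\end{proof}

\begin{definition}
A \emph{sheet} in $\Y$ is the image of a maximal standard flat of $\X$ under any bi-Lipschitz homeomorphism $\X\to\Y$. A model $M$ \emph{cubulates} a $k$-dimensional sheet $E$ at $y\in E$ if some neighbourhood of $y$ in $E$ is a union of $k$-cubes of $M$.
\end{definition}

This property passes to subdivisions of $M$.

\begin{lem}\label{lem:cubulate}
Given finitely many sheets and a bounded set $C\subset\Y$, there is a model that cubulates each of the sheets at all of its points in $C$.
\end{lem}

\begin{proof}
Let $C_i$ be the open $i$-neighbourhood of $C$. Let $E=\phi(F)$ be one of the sheets, where $\phi$ is $L$-bi-Lipschitz and $\dim F=k$. Fix $r>(k+1)L^2$. Choose a box $B\subset F$ that contains the closed $r$-ball in $F$ about each point of $\phi^{-1}(E\cap C_2)$, and triangulate it by simplices of diameter at most $1$. Do this for each sheet. By Lemma \ref{lem:model}(1), the images of the vertices of all these triangulations are vertices of one model $M$.

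For a simplex $\tau$ of $B$, let $M_\tau$ be the convex hull in $M$ of the images of its vertices. It is a contractible subcomplex. Its diameter is at most $kL$, since each of its hyperplanes separates a fixed one of these images from another. By induction on skeleta, we can extend $\phi$ from the vertices of $B$ to a continuous map $g$ from $B$ to the $k$-skeleton $M^{(k)}$ with $g(\tau)\subset M_\tau$ for all $\tau$. Then $d(g,\phi)\le(k+1)L$, so $\phi^{-1}g$ moves points by less than $r$. Lemma \ref{lem:brouwer} gives
\[
E\cap C_2\subset g(B)\subset M^{(k)}.
\]

Subdivide $M$ so that its cubes have diameter less than $1$. Let $Q$ be a $k$-cube whose interior $Q^\circ$ meets $E\cap C_1$. Then $Q\subset C_2$ and $Q^\circ$ is open in $M^{(k)}$, so $E\cap Q^\circ$ is open in $E$. By invariance of domain it is open in $Q^\circ$. Since $E$ is closed, we conclude that $Q\subset E$. Again by invariance of domain, the points outside $M^{(k-1)}$ are dense in $E\cap C_1$. So the finitely many cubes $Q$ of this kind cover $E\cap C_1$.
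\end{proof}

\begin{lem}\label{lem:faces}
Let $M$ cubulate a $k$-dimensional sheet $E$ at a vertex $y$.
\begin{enumerate}
\item No $k$-cube in $E$ is a face of a larger cube of $M$.
\item Each $(k-1)$-cube in $E$ at $y$ is a face of exactly two $k$-cubes in $E$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose that $Q\subset E$ is the face $Q\times\{0\}$ of a cube $Q\times[0,w]$. Choose a continuous function $\beta:Q\to[0,w]$ that vanishes exactly on $\partial Q$. Send $z\in Q$ to $(z,\beta(z))$, and fix the rest of $E$. This map $E\to\Y$ is continuous, since $Q^\circ$ is open in $E$. It has bounded displacement and misses $Q^\circ$. Transporting it to $\X$, we contradict Lemma \ref{lem:brouwer}.

(2) Near an interior point of the $(k-1)$-cube close to $y$, the manifold $E$ consists of half-spaces glued along their boundary, one for each $k$-cube. By invariance of domain there are exactly two.
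\end{proof}

\subsection{Singular germs}
A vertex $w$ that lies in all maximal cliques containing $v$ satisfies $\lk(v)\subset\St(w)$, so it equals $v$ by (T). Lemma \ref{lem:limits}(1) now gives
\begin{equation}\label{eq:branch}
\X_{\{v\}}=\bigcap\{\X_\sigma:\sigma\text{ is a maximal clique containing }v\}.
\end{equation}
So the image of a standard geodesic under a bi-Lipschitz homeomorphism $\X\to\Y$ is an intersection of finitely many sheets. Near a point where a model cubulates all of them, this image is a subcomplex, and hence an edge path.

Two arcs starting at the same point have the same \emph{germ} if they share an initial subarc. A germ in $\Y$ is \emph{singular} if it is the image, under some bi-Lipschitz homeomorphism $\X\to\Y$, of a germ contained in a standard geodesic. This applies also to $\Y=\X$. By definition, singular germs are preserved by isometries of $\Y$, and by bi-Lipschitz homeomorphisms $\X\to\Y$ and their inverses.

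\begin{lem}\label{lem:count}
Let $E$ be a $k$-dimensional sheet and let $y\in E$. Exactly $2k$ singular germs at $y$ lie in $E$. If a neighbourhood of $y$ in $E$ is isometric to an open subset of $(\R^k,\ell^1)$, then they are the $2k$ coordinate directions.
\end{lem}

\begin{proof}
First suppose that $y$ has such a neighbourhood $V$, and let $\rho$ be a singular germ in $E$ at $y$. Choose a model with vertex $y$ that cubulates at $y$ both $E$ and the sheets given by \eqref{eq:branch} for $\rho$. Then $\rho$ is the germ of an edge, and this edge belongs to a $k$-cube $Q\subset E$. After subdividing, $Q\subset V\subset\R^k$.

Let $y_1,\dots,y_k$ be the corners of $Q$ adjacent to $y$. For $i\neq j$, the point $y$ lies metrically between $y_i$ and $y_j$, while $y_i$ and $y_j$ both lie between $y$ and the opposite corner of $Q$. Betweenness in $\ell^1$ holds coordinate by coordinate. So the $k$ nonzero vectors $y_i-y$ have disjoint supports, and each is parallel to an axis. The edges of $Q$ at $y$ are geodesics, so they are coordinate segments. Thus $\rho$ is a coordinate direction.

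Apply this to a maximal standard flat $F\subset\X$. Its coordinate directions are singular, so it contains exactly $2k$ singular germs at each point. The same then holds for every sheet $\phi(F)$, and both assertions follow.
\end{proof}

\begin{lem}\label{lem:link}
Let $M$ cubulate a $k$-dimensional sheet $E$ at a vertex $y$. The edges at $y$ that lie in $E$ form $k$ pairs. Two edges of the same pair span no square of $M$, and two edges of different pairs span a square contained in $E$.
\end{lem}

\begin{proof}
Let $e\subset E$ be an edge at $y$. It belongs to a $k$-cube $e\times R\subset E$. Let $e'\times R$ be the other $k$-cube in $E$ with face $R$. The union of these two cubes is isometric to the box $(e\cup e')\times R$, and it is a neighbourhood in $E$ of any interior point $q$ of $R$. By Lemma \ref{lem:count}, the germ of $e\times\{q\}$ at $q$ is singular. By Lemma \ref{lem:model}(2), so is the germ of $e$ at $y$. Hence $E$ contains at most $2k$ edges at $y$.

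Let $e_1,\dots,e_k$ span a $k$-cube in $E$ at $y$. By Lemma \ref{lem:faces}(2), for each $i$ we can replace $e_i$ by another edge $e_i'$ and obtain another such cube. The edge $e_i'$ spans a square with each $e_j$, $j\ne i$. It spans none with $e_i$, by Lemma \ref{lem:faces}(1) and the flag condition. So the $2k$ edges $e_i,e_i'$ are distinct, and there are no others. Each $k$-cube in $E$ at $y$ therefore uses one edge from each pair $\{e_i,e_i'\}$. By Lemma \ref{lem:faces}(2) we can exchange any one of its edges for its partner, so all $2^k$ choices occur.
\end{proof}

\begin{cor}\label{cor:straight}
Let $\phi:\X\to\Y$ be a bi-Lipschitz homeomorphism. Fix a sequence representing $p\in\X$, write $\ell_u=\X_{\{u\}}$ for $u\in\Gamma$, and let $v\in\Gamma$.
\begin{enumerate}
\item Every compact arc in $\phi(\ell_v)$ is a geodesic.
\item There is a standard geodesic $m$ through $y=\phi(p)$ such that, for each $u\in\lk(v)$, a neighbourhood of $y$ in $\phi(\ell_u)$ lies in $P_m$.
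\end{enumerate}
\end{cor}

\begin{proof}
Let $J\subset\phi(\ell_v)$ be a compact arc, which we may enlarge to contain $y$. Choose a model that cubulates each sheet $E_\sigma=\phi(\X_\sigma)$ at all of its points in $J$, and has $y$ and the endpoints of $J$ as vertices. By \eqref{eq:branch}, $J$ is an edge path. At a vertex of $J$, the two edges of $\phi(\ell_v)$ span no square. Indeed, by Lemma \ref{lem:link} such a square would lie in every $E_\sigma$ with $v\in\sigma$, and hence in the line $\phi(\ell_v)$. So (1) follows from (C1).

Let $e$ be an edge of $\phi(\ell_v)$ at $y$, and let $m$ be given by Lemma \ref{lem:model}(3). For $u\in\lk(v)$, choose a maximal clique $\sigma$ containing $u$ and $v$. The two edges of $\phi(\ell_v)$ at $y$ form one of the pairs in $E_\sigma$. So both edges of $\phi(\ell_u)$ at $y$ span a square with $e$, and therefore lie in $P_m$.
\end{proof}

\subsection{Sliding along standard geodesics}
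The next lemma lets us pull back information about any standard geodesic of $\Y$, although we know nothing about $\Gamma'$.

\begin{lem}\label{lem:slide}
Let $\phi:\X\to\Y$ be a bi-Lipschitz homeomorphism. Let $\ell\subset\X$ and $m\subset\Y$ be standard geodesics through $p$ and $\phi(p)$. If a neighbourhood of $\phi(p)$ in $\phi(\ell)$ lies in $P_m$, then a neighbourhood of $p$ in $\phi^{-1}(m)$ lies in $P_\ell$.
\end{lem}

\begin{proof}
Choose a segment $J=[p^-,p^+]\subset\ell$ with $\pi_\ell(p^-)<\pi_\ell(p)<\pi_\ell(p^+)$ and $\phi(J)\subset P_m$. Let $h_t$ be the translations along $m$, and put $\psi_t=\phi^{-1}h_t\phi$. This is a bi-Lipschitz homeomorphism of $\X$, so $\psi_t(J)$ is a geodesic by Corollary \ref{cor:straight}(1). It moves the points of $J$ by $O(|t|)$. So for small $t$,
\[
\pi_\ell(\psi_t(p^-))<\pi_\ell(\psi_t(p))<\pi_\ell(\psi_t(p^+)).
\]
By Lemma \ref{lem:limits}(2), the geodesic $\psi_t(J)$ meets $P_\ell$ on both sides of $\psi_t(p)$. By Lemma \ref{lem:limits}(1), $\psi_t(p)\in P_\ell$. Finally, $t\mapsto\psi_t(p)$ parametrizes $\phi^{-1}(m)$.
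\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cone}]
Let $\phi:\X\to\Y$ be a bi-Lipschitz homeomorphism, let $\ell$ be a standard geodesic and let $p\in\ell$. Write $\ell=\X_{\{v\}}$ using a sequence that represents $p$, and take $m$ from Corollary \ref{cor:straight}(2). By Lemma \ref{lem:slide} and (T), an open arc of $\phi^{-1}(m)$ around $p$ lies in
\[
\bigcap_{u\in\lk(v)}\X_{\St(u)}=\X_{\lk(v)^*}=\ell.
\]
Thus each point of $\phi(\ell)$ has a neighbourhood in $\phi(\ell)$ that lies in a standard geodesic. Standard geodesics that share an arc are equal, by Lemma \ref{lem:limits}(3). So $\phi(\ell)$ lies in a single one, and being a bi-Lipschitz image of $\R$ it is all of it.
\end{proof}

\section{From quasi-isometries to graph isomorphisms}\label{sec:iso}

For the rest of the paper $\Gamma$ satisfies (T) and (S), and $\Gamma'$ is arbitrary.

\subsection{The map of extension graphs}

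\begin{thm}\label{thm:ext}
For every $(L,A)$-quasi-isometry $f:G\to G'$ there is an isomorphism $s:\Gamma^e\to(\Gamma')^e$ such that $f(P_a)$ lies in the $D$-neighbourhood of $P_{s(a)}$ for all $a\in\Gamma^e$. Here $D$ depends only on $L$, $A$, $\Gamma$ and $\Gamma'$.
\end{thm}

\begin{proof}
\emph{Step 1: the definition of $s$.} For points $x,y$ far apart on a standard geodesic of $G$, and $b\in(\Gamma')^e$, put
\[
\delta_b(x,y)=\frac{|\pi_bf(x)-\pi_bf(y)|}{d(f(x),f(y))}.
\]
By \eqref{eq:dist}, $\sum_b\delta_b=1$. We claim that $\max_b\delta_b(x,y)\to1$ as $d(x,y)\to\infty$, uniformly over all such pairs and all $(L,A)$-quasi-isometries. Otherwise, take sequences $f_n,x_n,y_n$ with $\lambda_n=d(x_n,y_n)\to\infty$ for which the maximum stays away from $1$. Form the cones with scales $\lambda_n$ and base points $x_n$ and $f_n(x_n)$. By Theorem \ref{thm:cone}, the distinct points $(f_n(x_n))$ and $(f_n(y_n))$ lie on a standard geodesic $m$, say with classes $b_n$. Since $\pi_m$ is isometric on $m$, we get $\lim\delta_{b_n}(x_n,y_n)=1$, a contradiction.

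The map $f$ is $C$-Lipschitz for $C=L+A$. Choose an integer $R$ such that all pairs as above with $d(x,y)\ge R$ satisfy $\max_b\delta_b>3/4$ and $d(f(x),f(y))>12C$. Moving each of $x,y$ by at most one step changes the numerator and the denominator of $\delta_b$ by at most $2C$. So a value above $3/4$ stays above $1/2$, and the maximizing class does not change.

Fix $a\in\Gamma^e$. The set of pairs $(x,a^nx)$ with $x\in P_a$ and $n\ge R$ is connected under such moves. So all these pairs have the same maximizing class, which we call $s(a)$. For $x\in P_a$, a geodesic from $f(x)$ to $f(a^Rx)$ contains an edge of class $s(a)$. Hence $d(f(x),P_{s(a)})\le D$, where $D=CR$.

\emph{Step 2: $s$ is an isomorphism onto a full subgraph.} Let $\X$ and $\Y$ be the cones with base points $1$ and scales $n$, and let $\phi:\X\to\Y$ be induced by $f$. For a vertex $a$ of either extension graph, let $\ell_a$ be the standard geodesic through the base point with constant class $a$.

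Let $x\in P_a$ and $b=s(a)$, and fix $y\in P_b$. By \eqref{eq:dist}, the distance from $z\in G'$ to the standard geodesic $\langle b\rangle y$ is $d(z,y)-|\pi_b(z)-\pi_b(y)|$. For $z=f(a^nx)$ this is $o(|n|)$, by Step 1. So $\phi(\ell_a)\subset\ell_b$, and therefore
\begin{equation}\label{eq:lines}
\phi(\ell_a)=\ell_{s(a)}.
\end{equation}

Now use Lemma \ref{lem:limits}(3). It shows that $s$ is injective. If $a$ and $c$ commute, then Step 1 gives $\ell_{s(c)}\subset\phi(P_{\ell_a})\subset P_{\ell_{s(a)}}$, so $s(a)$ and $s(c)$ commute. Conversely, if $s(a)$ and $s(c)$ commute, then $\phi(\ell_a)\subset P_{\ell_{s(c)}}$. By Lemma \ref{lem:slide} an arc of $\ell_c$ lies in $P_{\ell_a}$, so $a$ and $c$ commute.

\emph{Step 3: $s$ is onto.} Suppose that $b\in(\Gamma')^e$ is not in the image, and let
\[
U=\{a\in\Gamma^e: s(a)\notin\St^e(b)\}.
\]
Fix $x\in G$, and define the sets $\X_S$ using the constant sequence $x$. Let $T$ be the set of $v\in\Gamma$ with $xvx^{-1}\notin U$. For $v\in T$ we have $\phi(\X_{\{v\}})\subset P_{\ell_b}$, by \eqref{eq:lines}. So Lemma \ref{lem:slide} puts an arc of $\phi^{-1}(\ell_b)$ in $\bigcap_{v\in T}\X_{\St(v)}=\X_{T^*}$. In particular $T^*\ne\emptyset$.

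Moreover, $T$ contains no link $\lk(v)$. Otherwise $T^*=\{v\}$ by (T), so $\ell_b$ would share an arc with $\ell_{s(xvx^{-1})}$, and $b$ would equal $s(xvx^{-1})$. By Lemma \ref{lem:graph}, $U\cap\Gamma_x$ is nonempty and connected. Also, for each $v$ the set $U$ meets $x\lk(v)x^{-1}$, which lies in $\Gamma_x\cap\Gamma_{xv}$.

As this holds for all $x$, the graph $U$ is connected and the sets $P_a$ with $a\in U$ cover $G$. By Lemma \ref{lem:proj}(2), $\pi_b$ is constant on $\bigcup_{a\in U}P_{s(a)}$. By Step 1, $\pi_b$ is then bounded on $f(G)$. This is impossible, since $f$ is coarsely surjective.
\end{proof}

\subsection{Recovering a map of groups}

\begin{lem}\label{lem:star}
Let $x\in G$ and $a\in\Gamma^e$. Then $\Gamma_x\setminus\St^e(a)$ is nonempty and connected, and it contains a neighbour of every vertex of $\Gamma_x$ other than $a$.
\end{lem}

\begin{proof}
We may assume that $x=1$. Let $T=\Gamma\cap\St^e(a)$. Since $a$ centralizes $T$, it lies in $G(T^*)$. So $T^*\ne\emptyset$. If $T\supset\lk(v)$, then $a\in\langle v\rangle$ by (T), so $a=v$ by abelianizing, and $v\in T$. This proves the last assertion and shows that $T$ is not a link. Now apply Lemma \ref{lem:graph}.
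\end{proof}

\begin{lem}\label{lem:theta}
Let $s:\Gamma^e\to(\Gamma')^e$ be an isomorphism.
\begin{enumerate}
\item For each $x\in G$ there is a unique $\theta(x)\in G'$ with $s(\Gamma_x)\subset\Gamma'_{\theta(x)}$.
\item If $\pi_a(x)=\pi_a(y)$, then $\pi_{s(a)}(\theta(x))=\pi_{s(a)}(\theta(y))$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We must show that $\bigcap_{c\in\Gamma_x}P_{s(c)}$ is a single point. Suppose that two of these sets, $P_{s(c)}$ and $P_{s(c')}$, are disjoint. A hyperplane separates them, so they have disjoint images under some $\pi_{s(a)}$. By Lemma \ref{lem:proj}(1), both $c$ and $c'$ lie in $\Gamma_x\setminus\St^e(a)$. This graph is connected, so the two images are equal by Lemma \ref{lem:proj}(2), a contradiction. By Helly's property the intersection is nonempty.

For every $a$ there is some $c\in\Gamma_x\setminus\St^e(a)$, and $\pi_{s(a)}$ is constant on $P_{s(c)}$. So all the functions $\pi_{s(a)}$ are constant on the intersection, which is therefore a point by \eqref{eq:dist}.

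(2) A geodesic from $x$ to $y$ has no edge of class $a$. So we may assume that $x$ and $y$ are joined by an edge of class $c\neq a$. By Lemma \ref{lem:star}, $c$ has a neighbour $c'\in\Gamma_x\setminus\St^e(a)$. It lies in $\Gamma_y$ too, because $y=c^{\pm1}x$. So $\theta(x)$ and $\theta(y)$ belong to $P_{s(c')}$, on which $\pi_{s(a)}$ is constant.
\end{proof}

Taking $\Gamma'=\Gamma$ in (1) and counting vertices, we obtain the following.

\begin{cor}\label{cor:permute}
The subgraphs $\Gamma_x$, $x\in G$, are distinct, and every automorphism of $\Gamma^e$ permutes them.
\end{cor}

\begin{proof}[Proof of Theorem \ref{thm:iso}]
By Theorem \ref{thm:ext} and Lemma \ref{lem:theta}(1), $\Gamma$ is isomorphic to a full subgraph of $\Gamma'$. The hypotheses are symmetric, so $\Gamma'$ is isomorphic to a full subgraph of $\Gamma$. As the graphs are finite, they are isomorphic.
\end{proof}

\begin{remark}
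The proof also straightens the quasi-isometry $f$. By \eqref{eq:convex}, we have $d(f(x),\theta(x))\le|\Gamma|D$ for all $x$. By Lemma \ref{lem:theta}(2), $\theta$ maps each coset of a clique subgroup into a coset of a clique subgroup. If $\out(G')$ is finite as well, then $s^{-1}$ provides an inverse of $\theta$ with the same property.
\end{remark}

\section{Convex sets and special subgroups}\label{sec:special}

\subsection{Finding a convex fibre}

\begin{lem}\label{lem:fibre}
If $\Gamma^e\cong(\Gamma')^e$, then $\Gamma'\cong\Gamma_K$ for a nonempty convex set $K\subset G$ with at most $2^{|\Gamma'|}$ elements.
\end{lem}

\begin{proof}
For an isomorphism $s:\Gamma^e\to(\Gamma')^e$, put
\[
K=K_s=\theta^{-1}(1)=\{x\in G: s(\Gamma_x)\subset\Gamma'\}.
\]
By Corollary \ref{cor:permute}, $|K|\le2^{|\Gamma'|}$.

We first show that $s(\Gamma_K)=\Gamma'$. Given $b\in\Gamma'$, choose $x$ with $b\in s(\Gamma_x)$, and let $h=\theta(x)$. Then $h\in P_b=G(\St(b))$, so $h$ commutes with $b$. Conjugation by $h^{-1}$, transported by $s$, is an automorphism of $\Gamma^e$. By Corollary \ref{cor:permute}, $h^{-1}s(\Gamma_x)h=s(\Gamma_z)$ for some $z\in G$. This subgraph lies in $\Gamma'$ and contains $b$. So $z\in K$ and $b\in s(\Gamma_K)$.

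Now choose $s$ to minimize the integer $\sum_{x,y\in K}d(x,y)$. We show that $K$ is convex. If $\pi_a(x)\in\pi_a(K)$ for all $a$, then $\theta(x)=1$ by Lemma \ref{lem:theta}(2). So \eqref{eq:box} holds, and it remains to see that each $\pi_a(K)$ is an interval.

Suppose that $\pi_a(K)$ is not. Choose a permutation $\tau$ of $\Z$ that maps it increasingly onto an interval, and define a bijection $x\mapsto x'$ of $G$ by
\[
x'=a^{\tau(i)-i}x\qquad\text{if }\pi_a(x)=i.
\]
By Lemma \ref{lem:proj}(2), $\Gamma^e\setminus\St^e(a)$ is the disjoint union of the sets $U_i=\{b:\pi_a(P_b)=\{i\}\}$, with no edges between them. Conjugation by $a$ fixes $\St^e(a)$ pointwise and takes $U_i$ to $U_{i+1}$. So there is an automorphism $\alpha$ of $\Gamma^e$ that fixes $\St^e(a)$ pointwise and conjugates $U_i$ by $a^{\tau(i)-i}$. It takes $\Gamma_x$ to $\Gamma_{x'}$. Hence $K_{s\alpha^{-1}}=\{x':x\in K\}$.

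Let $x,y\in K$, with $i=\pi_a(x)$ and $j=\pi_a(y)$. We claim that
\begin{equation}\label{eq:shrink}
d(x',y')\le d(x,y)-|i-j|+|\tau(i)-\tau(j)|.
\end{equation}
This is clear if $i=j$. Otherwise a geodesic from $x$ to $y$ meets $P_a$. Let $p$ and $q$ be its first and last points in $P_a$. Then $\pi_a(p)=i$ and $\pi_a(q)=j$, so $d(x',p')=d(x,p)$ and $d(q',y')=d(q,y)$. On $P_a$, our bijection changes no function $\pi_b$ other than $\pi_a$. So \eqref{eq:dist} gives $d(p',q')=d(p,q)-|i-j|+|\tau(i)-\tau(j)|$, and \eqref{eq:shrink} follows.

By \eqref{eq:shrink}, no distance in $K$ increases, and the distance decreases when $i$ and $j$ lie on opposite sides of a gap in $\pi_a(K)$. This contradicts the choice of $s$.
\end{proof}

\subsection{The subgroup of a convex set}
The next lemma does not use (T) or (S).

\begin{lem}\label{lem:special}
Let $K\subset G$ be nonempty, finite and convex. Then $G(\Gamma_K)$ embeds in $G$ with index $|K|$.
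\end{lem}

\begin{proof}
Let $H=G(\Gamma_K)$. For $a\in\Gamma_K$, write $\hat a$ for the corresponding generator of $H$, and put $n_a=|\pi_a(K)|$. There is a homomorphism $\iota:H\to G$ with $\iota(\hat a)=a^{n_a}$. By \eqref{eq:box}, a standard geodesic of class $a$ that meets $K$ does so in exactly $n_a$ consecutive points. So each $v\in\Gamma$ defines a permutation of $H\times K$ by
\[
(h,x)\cdot v=
\begin{cases}
(h,\,xv)&\text{if }xv\in K,\\
(h\hat a,\,xv^{1-n_a})&\text{otherwise, where }a=xvx^{-1}.
\end{cases}
\]

Let $u$ and $v$ be adjacent, and let $x\in K$. By \eqref{eq:box}, $K\cap x\langle u,v\rangle$ is a rectangle. The permutations $u$ and $v$ rotate its two coordinates cyclically. On wrapping around, they multiply $h$ by the generators corresponding to $xux^{-1}$ and $xvx^{-1}$. These two generators commute and are the same at all points of the rectangle. So the permutations commute, and we have a right action of $G$ on $H\times K$.

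Since $K$ is connected, each set $\{h\}\times K$ lies in one orbit. Also $(h,x)\cdot v^{n_a}=(h\hat a,x)$ for $a=xvx^{-1}$. Hence the action is transitive. The map
\[
H\times K\to G,\qquad(h,x)\mapsto\iota(h)x,
\]
is equivariant for the action of $G$ on itself by right multiplication, because $a^{n_a}xv^{1-n_a}=xv$. An equivariant map from a transitive $G$-set to $G$ is a bijection. Therefore $\iota$ is injective, and $K$ is a transversal for its image.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorem \ref{thm:ext} gives $(1)\Rightarrow(3)$, Lemma \ref{lem:fibre} gives $(3)\Rightarrow(4)$, and Lemma \ref{lem:special} gives $(4)\Rightarrow(2)$. The inclusion of a finite index subgroup is a quasi-isometry, so $(2)\Rightarrow(1)$.
\end{proof}

\subsection{The algorithm}

\begin{proof}[Proof of Corollary \ref{cor:alg}]
By Lemma \ref{lem:fibre}, it suffices to test condition (4) for sets $K$ with at most $2^{|\Gamma'|}$ elements. Translating $K$ does not change the isomorphism type of $\Gamma_K$, so we may assume that $1\in K$. Then $K$ lies in the ball of radius $2^{|\Gamma'|}$ about $1$. The word problem in $G$ is solvable. So we can list the subsets of this ball, keep the nonempty convex ones, compute their graphs $\Gamma_K$, and compare these with $\Gamma'$.
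\end{proof}

\end{document}
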